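# Modified DKP hierarchy with nonzero dispersion as the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the full modified DKP hierarchy, with no limit taken, is equivalent to the Yang–Baxter equation for three eight-vertex $R$-matrices of Baxter's form. Their weights are explicit functions of sixteen shifted tau-functions. Zabrodin's theorem on the dispersionless hierarchy is the special case of Gaussian tau-functions. At nonzero dispersion each matrix depends on all three spectral parameters, and we show that this cannot be avoided with weights monomial in the tau-function. The construction extends to the DKP and large BKP hierarchies and, under a non-degeneracy condition, to the Pfaff–Toda and multi-component DKP hierarchies.

## 1 Introduction

### By way of an epigraph

$$16=1+5+10 .$$

The left side counts the even subsets of a five-element set. The right side counts the coefficients of a quadratic polynomial in five variables that take the values $0$ and $1$. Because these numbers agree, a tau-function sampled in five directions cannot be told from the exponential of a quadratic polynomial. For such exponentials, a hierarchy and its dispersionless limit say the same thing.

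### 1.1 The main result in broad outline

Zabrodin [1] found that the dispersionless modified DKP (mDKP) hierarchy is equivalent to the Yang–Baxter equation of the eight-vertex model. He named the extension to nonzero dispersion as the most ambitious related problem, and noted that no candidate was known for what should replace the $R$-matrix and the Yang–Baxter equation. Our answer is as follows.

- Neither has to be replaced. It is enough to replace the second derivatives of the free energy by suitable finite differences of $\log\tau$. The Yang–Baxter equation then holds exactly, and it is equivalent to the full hierarchy.

In particular, the elliptic curve of the dispersionless theory has an exact counterpart at nonzero dispersion.

### 1.2 Precise statements

A *site* is a triple $s=(n,\bar n,\mathbf t)$ with $n,\bar n\in\mathbb Z$ and $\mathbf t=(t_1,t_2,\dots)$. Its parity is that of $n+\bar n$. The tau-function is defined on even sites. Introduce the shifts

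$$T(x)s=(n+1,\bar n,\mathbf t+[x]),\qquad \bar Ts=(n,\bar n+1,\mathbf t),\qquad [x]=(x,\tfrac12x^2,\tfrac13x^3,\dots).$$

Given spectral parameters $z_1,z_2,z_3$, put $x_i=z_i^{-1}$ and $x_4=0$, and set

$$T_i=T(x_i)\ \ (i\le4),\qquad T_5=\bar T,\qquad E_{ij}=x_i-x_j\ \ (i,j\le 4),\qquad E_{i5}=1 .$$

Fix an even site $s$. For $S\subset\{1,\dots,5\}$ of even size write $\tau_S=\tau(T_Ss)$, where $T_S=\prod_{i\in S}T_i$. Let $\varepsilon_i(S)=1$ if $i\in S$ and $\varepsilon_i(S)=-1$ otherwise. For $i<j$ define

$$g_{ij}=E_{ij}\exp\Big(\frac14\sum_{|S|\ \mathrm{even}}\varepsilon_i(S)\,\varepsilon_j(S)\log\tau_S\Big).\tag{1.1}$$

For example,

$$g_{12}=(x_1-x_2)\left(\frac{\tau\,\tau_{34}\,\tau_{35}\,\tau_{45}\,\tau_{12}\,\tau_{1234}\,\tau_{1235}\,\tau_{1245}}{\tau_{13}\,\tau_{14}\,\tau_{15}\,\tau_{1345}\,\tau_{23}\,\tau_{24}\,\tau_{25}\,\tau_{2345}}\right)^{1/4}.$$

For indices in $\{1,2,3\}$, with $i<j$ in the last formula, put

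$$c=g_{45},\qquad w_i=g_{i4},\qquad v_i=g_{i5},\qquad f_{ij}=v_j\,\frac{c\,w_j+v_i\,g_{ij}}{v_i\,w_j+c\,g_{ij}} .\tag{1.2}$$

We normalize Baxter's matrix as

$$\mathsf R(a,b,c)=\begin{pmatrix}a&0&0&abc\\0&b&c&0\\0&c&b&0\\abc&0&0&a\end{pmatrix}.$$

**Theorem 1.1.** *Let $\tau$ be non-vanishing in the sense of Section 1.4. Let $\mathsf R_{ij}$ be the matrix $\mathsf R(f_{ij},g_{ij},c)$ acting in the factors $i,j$ of $(\mathbb C^2)^{\otimes3}$. Then $\tau$ solves the mDKP hierarchy if and only if*

$$\mathsf R_{12}\mathsf R_{13}\mathsf R_{23}=\mathsf R_{23}\mathsf R_{13}\mathsf R_{12}\tag{1.3}$$

*at every even site, identically in $z_1,z_2,z_3$.*

Put $\partial_0=\partial_n$, $\bar\partial_0=\partial_{\bar n}$ and $\nabla(z)=\partial_0+\sum_{k\ge1}z^{-k}\partial_{t_k}/k$. In the dispersionless limit $g_{12}$ becomes $(z_1^{-1}-z_2^{-1})e^{\nabla(z_1)\nabla(z_2)F}$, where $F$ is the free energy, and (1.3) becomes the equation of [1].

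Before the limit, $\mathsf R_{12}$ also depends on $z_3$, and similarly for the other two matrices. Could a better choice of finite differences remove this dependence? The matrix of [1] with arguments $(z,\infty)$ is $\mathsf R(v,w,c)$. The next theorem shows that any such choice fails already at $z_3=\infty$.

**Theorem 1.2.** *Let $K,L,M$ be Laurent polynomials over $\mathbb C$ whose monomials all have even total degree, and put*

$$w(x)=x\,e^{K(T(x),T_4,T_5)\log\tau},\qquad v(x)=e^{L(T(x),T_4,T_5)\log\tau},\qquad c=e^{M(T_4,T_5)\log\tau}.$$

*Assume that these have the dispersionless limit of [1]: the three operators act on polynomials of degree at most two as $\nabla(1/x)\partial_0$, $\nabla(1/x)\bar\partial_0$ and $\partial_0\bar\partial_0$. Then there is a non-vanishing solution of the mDKP hierarchy for which the matrices*

$$\mathsf R_{12}(f,g,c),\qquad \mathsf R_{13}(v(x_1),w(x_1),c),\qquad \mathsf R_{23}(v(x_2),w(x_2),c)$$

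*violate (1.3) for every choice of $f\ne0$ and $g$.*

### 1.3 Background and references

For the eight-vertex model we rely on Baxter's book [2]. The DKP hierarchy goes back to Jimbo and Miwa [3]. For its multi-component version and the large BKP hierarchy see Kac and van de Leur [4]. Takasaki studied the Fay identities of DKP and Pfaff–Toda and found the elliptic curve in their dispersionless limits [5, 6]. The uniformization of this curve was developed in [7, 8].

The closest work is [1]. From it we take the mDKP hierarchy, the expression (1.2) for $f_{ij}$ in terms of the other weights, and the use of the curve to pass to Baxter's solution. The new ingredient is (1.1), together with the exact identities of Section 3.1. We know of no earlier version of Theorem 1.1 with nonzero dispersion.

A different link between difference equations and Yang–Baxter relations is the local Yang–Baxter equation of Maillet and Nijhoff [9]. Kashaev [10] used it to obtain Miwa's four-term equation [11] from the star–triangle relation for Gaussian kernels. There the weights on the two sides of the relation differ. In (1.3) the same three Baxter matrices appear on both sides.

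The special role of five directions has a precedent in Korepanov's work on Pachner moves [12]. He showed that Gaussian weights in five Grassmann variables depend, up to rescaling, on five parameters, and he gave elliptic formulas for them.

That the simplest Fay identities imply the whole hierarchy is known for KP, mKP and BKP [13, 14]. Our Proposition 2.1 adapts Shigyo's method [14] and proves the corresponding conjecture of [1] for mDKP.

### 1.4 Notation and conventions

We call $\tau$ *non-vanishing* if each $\tau(n,\bar n,\cdot)$ is a formal power series in $\mathbf t$ with nonzero constant term. A logarithm of each of these series is fixed once and for all, and Theorem 1.1 holds for every such choice. Identities are understood in the field of fractions of the ring of power series in $\mathbf t$ and the $x_i$. A *unit* is an invertible power series. Shifts act on functions through their arguments. The symmetric difference of sets is denoted by $\triangle$. The elliptic function $\mathsf{sn}$ is defined in the Appendix.

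### 1.5 Plan of the paper

Section 2 reduces the hierarchy to two four-term equations. Section 3 brings them to dispersionless form without taking a limit and derives Theorem 1.1. One lemma used there needs elliptic functions. It is proved in Section 4, along with Theorem 1.2. Section 5 treats the other hierarchies, and Section 6 lists what remains open.

## 2 Modified DKP hierarchy

For odd sites $s=(n,\bar n,\mathbf t)$ and $s'=(n',\bar n',\mathbf t')$ put

$$\mathcal B(s,s')=\operatorname*{res}_{x=0}\ x^{n'-n}\exp\Big(\sum_{k\ge1}(t_k-t_k')x^{-k}\Big)\,\tau\big(T(x)^{-1}s\big)\,\tau\big(T(x)s'\big).$$

In the variable $x=1/z$, the mDKP hierarchy of [1] is

$$\mathcal B(s,s')+\mathcal B(s',s)=\tau(\bar Ts)\,\tau(\bar T^{-1}s')\qquad(\bar n'=\bar n+1),\tag{2.1}$$

and the DKP hierarchy is

$$\mathcal B(s,s')+\mathcal B(s',s)=0\qquad(\bar n'=\bar n).\tag{2.2}$$

Consider an ordered set of directions $\Omega=\{1<\dots<m<*\}$. Here $T_i=T(x_i)$ with independent $x_i$, and $T_*=\bar T$. As before, $E_{ij}=x_i-x_j$ and $E_{i*}=1$. For a site $r$ of either parity put

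$$p_S=\Delta_S\,\tau(T_Sr),\qquad \Delta_S=\prod_{i<j,\ i,j\in S}E_{ij},$$

whenever $T_Sr$ is even. If $T_Ir$ and $T_Jr$ are odd and $I\triangle J=\{i_1<\dots<i_l\}$, the *Wick relation of length $l$* is

$$\sum_{k=1}^l(-1)^k\,p_{I\triangle\{i_k\}}\,p_{J\triangle\{i_k\}}=0 .\tag{2.3}$$

Elements of $I\cap J$ may be absorbed into $r$, since this changes all terms by the same nonzero factor. Relations of length four with the same $I\triangle J$ and $I\cap J$ agree up to sign.

We use the following theorem [15]: *the principal Pfaffians of any skew-symmetric matrix satisfy (2.3) for all sets $I,J$ of odd size.*

For the directions $i,j,4,5$ of Section 1.2, the relations of length four read $H^+_{ij}=0$ at even sites and $H^-_{ij}=0$ at odd sites, where

$$\begin{aligned}
H^+_{ij}&=(x_i-x_j)\big(\tau_{ij}\tau_{45}-x_ix_j\,\tau\,\tau_{ij45}\big)-x_i\tau_{i4}\tau_{j5}+x_j\tau_{j4}\tau_{i5},\\
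H^-_{ij}&=(x_i-x_j)\big(\tau_{ij5}\tau_{4}-x_ix_j\,\tau_5\,\tau_{ij4}\big)-x_i\tau_{i45}\tau_{j}+x_j\tau_{j45}\tau_{i}.
\end{aligned}\tag{2.4}$$

**Proposition 2.1.** *For non-vanishing $\tau$ the following are equivalent:*

1. *equation (2.1);*
2. *$H^+_{12}=0$ at all even sites and $H^-_{12}=0$ at all odd sites;*
3. *all Wick relations.*

*They imply (2.2).*

*Proof.* In (2.1) put $s=T_Ir$ and $s'=T_Jr$, where $\Omega=I\sqcup J$ and $*\in J$. The factor in front of the tau-functions in $\mathcal B(s,s')$ becomes

$$\prod_{j\in J\setminus *}(x-x_j)\prod_{i\in I}(x-x_i)^{-1},$$

expanded in powers of $x_i/x$. Hence

$$\mathcal B(s,s')=\sum_{i\in I}\ \prod_{j\in J}E_{ij}\prod_{k\in I\setminus i}E_{ik}^{-1}\ \tau(T_{I\setminus i}r)\,\tau(T_{J\cup i}r)=\frac1{\Delta_I\Delta_J}\sum_{i\in I}(-1)^{i-1}p_{I\setminus i}\,p_{J\cup i}.$$

In the same way $\mathcal B(s',s)$ gives the terms with $i\in J\setminus *$. The right side of (2.1) equals $p_{I\cup *}\,p_{J\setminus *}/(\Delta_I\Delta_J)$, and $*$ occupies an even position in $\Omega$. So this substitution turns (2.1) into (2.3). Without $*$, it turns (2.2) into (2.3). In particular, 1 implies 2.

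Now assume 3. Fix the discrete variables, and let $\Phi(\mathbf t-\mathbf t',\mathbf t')$ be the difference of the two sides of (2.1) or (2.2). It vanishes after every substitution of the kind just made. Put $x_j=0$ for $j\in J\setminus *$. This gives $\Phi(\sum_{i\in I}[x_i],\mathbf t')=0$ with $|I|$ arbitrarily large. Give $t_k-t_k'$ the weight $k$. The part of $\Phi$ of weight $d$ is a polynomial in the first $d$ of these variables, and the first $d$ power sums are algebraically independent for $|I|\ge d$. Thus $\Phi=0$, so 3 implies both 1 and (2.2).

It remains to show that 2 implies 3. The system (2.3) is invariant under the relabelling $S\mapsto S\triangle\{*\}$, so we may assume that the $p_S$ are labelled by even sets. Let $q_S$ be $p_\emptyset$ times the principal Pfaffian, on $S$, of the skew-symmetric matrix with entries $p_{ab}/p_\emptyset$ for $a<b$. The family $q$ satisfies (2.3), and $q_S=p_S$ for $|S|\le2$. We show that $p=q$.

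*Step 1.* Take the five directions of Section 1.2, with $*=5$ and $x_4=0$. Let $\{i,j,k\}=\{1,2,3\}$. By assumption, $p$ satisfies the relations with $I\triangle J=\{i,j,4,5\}$. The one with $k\notin I\cap J$ gives $p_{ij45}=q_{ij45}$. Subtracting the one with $k\in I\cap J$ from the same relation for $q$ then gives

$$p_{k4}\,(p_{1235}-q_{1235})=p_{k5}\,(p_{1234}-q_{1234}).$$

The equations with $k=1,2$ have determinant $\pm(p_{14}p_{25}-p_{24}p_{15})$. At $x_2=0$ this is $x_1$ times a unit, so it is nonzero. Therefore $p=q$ for these five directions. In particular, the relation with $I\triangle J=\{1,2,3,*\}$ holds at every site.

*Step 2.* For arbitrary $\Omega$ use induction on $|S\setminus *|$. If this number is at most two, then $|S|\le2$. Otherwise choose distinct $i,j,k\in S\setminus *$, and take the relation with $I=S\setminus i$ and $I\triangle J=\{i,j,k,*\}$. It holds for both $p$ and $q$. Since no $p_{S'}$ is zero, it expresses $p_S$ through values $p_{S'}$ with smaller $|S'\setminus *|$. Hence $p_S=q_S$. ∎

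The two relations with $I\triangle J=\{1,2,3,*\}$ are those conjectured in Section 2 of [1] to generate the hierarchy. The proposition shows that their specializations at $x_3=0$ already do so.

## 3 The hierarchy with nonzero dispersion

### 3.1 Algebraic formulation

We return to the notation of Section 1.2 and put $h_{ij}=h_{ji}=g_{ij}/E_{ij}$ for $i<j$. These are units. The next two statements hold for every non-vanishing $\tau$, whether or not it solves the hierarchy.

**Lemma 3.1.** *There are units $\lambda,\lambda_1,\dots,\lambda_5$ such that, for all sixteen even sets $S$,*

$$\tau_S=\lambda\prod_{i\in S}\lambda_i\prod_{i<j,\ i,j\in S}h_{ij}.\tag{3.1}$$

*Proof.* Let $A$ be a nonempty proper subset of $\{1,\dots,5\}$, and choose $a\in A$ and $b\notin A$. The involution $S\mapsto S\triangle\{a,b\}$ preserves even sets and changes the sign of $\prod_{i\in A}\varepsilon_i(S)$. So this product sums to zero over even sets.

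The product of two different functions among $1$, $\varepsilon_i$, $\varepsilon_i\varepsilon_j$ is of this form, with $1\le|A|\le4$. These sixteen functions are therefore an orthogonal basis of the functions on even sets. The coefficient of $\varepsilon_i\varepsilon_j$ in the expansion of $\log\tau_S$ is

$$\frac1{16}\sum_{|S|\ \mathrm{even}}\varepsilon_i(S)\varepsilon_j(S)\log\tau_S=\frac14\log h_{ij}.$$

Write $\varepsilon_i=2\nu_i-1$, where $\nu_i$ is the indicator of $i\in S$. Then $\log\tau_S$ is a quadratic polynomial in the $\nu_i$, in which $\nu_i\nu_j$ has the coefficient $\log h_{ij}$. Exponentiating gives (3.1). ∎

**Proposition 3.1.** *Let $\{i,j,k\}=\{1,2,3\}$ with $i<j$. There are units $U,U'$ such that*

$$\begin{aligned}
H^+_{ij}(s)&=U\,\big[c\,g_{ij}(1-w_iw_jv_iv_j)-w_iv_j+w_jv_i\big],\\
H^-_{ij}(T_ks)&=U'\big[g_{ij}(v_iv_j-w_iw_j)-c\,(w_iv_i-w_jv_j)\big].
\end{aligned}$$

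*Proof.* All tau-functions on the left are among the sixteen $\tau_S$, so we can substitute (3.1) in (2.4). In each bilinear term, each of the indices $i,j,4,5$ occurs exactly once. The four terms of $H^+_{ij}(s)$ thus have the common factor $U=\lambda^2\lambda_i\lambda_j\lambda_4\lambda_5$.

In $H^-_{ij}(T_ks)$ the index $k$ also occurs in both factors of each term. The common factor is $U'=U\lambda_k^2\,h_{ki}h_{kj}h_{k4}h_{k5}$.

The remaining factors $h_{ab}$ combine with the coefficients in (2.4) into the $g_{ab}$. For instance, $x_i\tau_{i4}\tau_{j5}=Uw_iv_j$ and $x_i\tau_{ki45}\tau_{kj}=U'c\,w_iv_i$. ∎

By Propositions 2.1 and 3.1, the full hierarchy is equivalent to the system

$$\begin{aligned}
c\,g_{ij}\,(1-w_iw_jv_iv_j)&=w_iv_j-w_jv_i,\\
g_{ij}\,(v_iv_j-w_iw_j)&=c\,(w_iv_i-w_jv_j).
\end{aligned}\tag{3.2}$$

These equations have the same form as the dispersionless equations of [1], although no limit has been taken.

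**Corollary 3.1.** *Whenever (3.2) holds with nonzero $w$'s and $v$'s, the points $(w_i,v_i)$ and $(w_j,v_j)$ lie on one curve*

$$c^2(w^2v^2+1)-w^2-v^2+Vwv=0 .\tag{3.3}$$

*In particular, for a solution of the hierarchy all three points $(w_i,v_i)$ give the same $V$.*

*Proof.* Put $m_i=w_iv_i$. Eliminating $g_{ij}$ gives

$$(w_iv_j-w_jv_i)(v_iv_j-w_iw_j)=c^2(m_i-m_j)(1-m_im_j).$$

The left side is $m_i(w_j^2+v_j^2)-m_j(w_i^2+v_i^2)$. The right side is $c^2\big[m_i(1+m_j^2)-m_j(1+m_i^2)\big]$. Dividing by $m_im_j$ shows that

$$V=\frac wv+\frac vw-c^2\Big(wv+\frac1{wv}\Big)\tag{3.4}$$

takes the same value at the two points. ∎

### 3.2 Yang–Baxter formulation

Two algebraic lemmas connect (3.2) with (1.3). In both, the weights belong to an arbitrary field containing $\mathbb C$.

**Lemma 3.2.** *If $cf\neq0$ and the matrices $\mathsf R_{12}(f,g,c)$, $\mathsf R_{13}(v_1,w_1,c)$, $\mathsf R_{23}(v_2,w_2,c)$ satisfy (1.3), then (3.2) holds with $(i,j)=(1,2)$ and $g_{12}=g$.*

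*Proof.* Label the standard basis of $(\mathbb C^2)^{\otimes3}$ by words in the letters $1,2$. The entries $(211,121)$ and $(112,222)$ of (1.3) are

$$\begin{aligned}
c\,v_1w_2+c^2g&=c\,w_1v_2+c^2g\,w_1w_2v_1v_2,\\
cfg\,v_1v_2+c^2f\,w_2v_2&=cfg\,w_1w_2+c^2f\,w_1v_1 .
\end{aligned}$$

Divide the first by $c$ and the second by $cf$. ∎

**Lemma 3.3.** *Suppose that (3.2) holds for $1\le i<j\le3$, and that all of*

$$c,\qquad w_i,\qquad v_i,\qquad 1-w_iw_jv_iv_j,\qquad v_iw_j+cg_{ij}$$

*are nonzero. Define $f_{ij}$ by (1.2). Then the matrices $\mathsf R_{ij}(f_{ij},g_{ij},c)$ satisfy (1.3).*

This lemma is proved in Section 4.1. It does not require the curve (3.3) to be smooth.

*Proof of Theorem 1.1.* We first check the denominators. At $x_1=x_2=x_3=0$ the shifts $T_1,\dots,T_4$ coincide. By the symmetry of (1.1), all $h_{ij}$ with $i,j\le4$ then take a common value $h_0$, and all $g_{i5}$ take a common value $c_0$. Both are invertible series in $\mathbf t$. Therefore

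$$v_iw_j+cg_{ij}=c_0h_0\,x_i+O(x^2),\qquad cw_j+v_ig_{ij}=c_0h_0\,x_i+O(x^2).$$

Here $i\le2$, so these series are nonzero and remain nonzero at $x_3=0$. Also, $1-w_iw_jv_iv_j$ is a unit.

If $\tau$ solves the hierarchy, Propositions 2.1 and 3.1 give (3.2) for all three pairs. Lemma 3.3 then gives (1.3).

Conversely, assume (1.3) and put $x_3=0$. Then $T_3=T_4$, and (1.1) gives

$$w_3=0,\qquad v_3=c,\qquad g_{i3}=w_i\quad(i=1,2).$$

Hence $f_{i3}=v_i$ by (1.2). Since $f_{12}\ne0$, Lemma 3.2 gives (3.2) for the pair $(1,2)$ at $x_3=0$. The factors $U,U'$ remain units there, so Proposition 3.1 yields $H^+_{12}(s)=0$ and $H^-_{12}(T_4s)=0$. As $s$ runs over the even sites, $T_4s$ runs over the odd ones. By Proposition 2.1, $\tau$ solves the hierarchy. ∎

### 3.3 The case of zero dispersion

Inserting the projector $\frac12(1+(-1)^{|S|})$ in (1.1) gives $\log h_{ij}=D_{ij}\log\tau$, where

$$D_{ij}=\frac18\Big[(T_i-1)(T_j-1)\prod_{k\ne i,j}(1+T_k)+(T_i+1)(T_j+1)\prod_{k\ne i,j}(1-T_k)\Big].$$

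After the usual rescaling of the times, $\log\tau=\hbar^{-2}F$ and $T_i=e^{\hbar\nabla_i}$. Here $\nabla_i=\nabla(z_i)$ for $i\le3$, $\nabla_4=\partial_0$ and $\nabla_5=\bar\partial_0$. Then $D_{ij}=\hbar^2\nabla_i\nabla_j+O(\hbar^3)$. The leading term of $g_{ij}$ is thus $E_{ij}e^{\nabla_i\nabla_jF}$, and we recover the weights of [1].

**Remark 3.1.** The main theorem of [1] is also literally a special case of Theorem 1.1. Both of the conditions it compares involve only the Hessian of $F$ at a point. Let $F_2$ be the quadratic form with this Hessian, and take $\tau=e^{F_2}$. Then (1.1) gives exactly the weights of [1] at that point. The Wick relations with $*\in I\triangle J$, divided by a common factor, are exactly the dispersionless equations of [1] at that point.

## 4 Baxter's $R$-matrix and the full hierarchy

### 4.1 Elliptic parametrization

*Proof of Lemma 3.3.* By Corollary 3.1, the three points $(w_i,v_i)$ satisfy (3.3) with a common $V$. Let $Z\subset\mathbb C^8$ be the variety defined by these three equations in the coordinates $c,V,w_i,v_i$.

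Express $g_{ij}$ from the first equation in (3.2), and $f_{ij}$ from (1.2). Each entry of the difference of the two sides of (1.3) becomes a ratio $N/D$ of polynomials on $\mathbb C^8$. We may take $D$ to be a product of positive powers of $c$, of the $1-w_iw_jv_iv_j$, and of the polynomials $(1-w_iw_jv_iv_j)(v_iw_j+cg_{ij})$.

It suffices to prove that $ND$ vanishes on $Z$. Indeed, by the Nullstellensatz it then vanishes at every solution of the three equations in any field containing $\mathbb C$, and $D\neq0$ by hypothesis.

Every component of $Z$ has dimension at least five, and every fibre of the projection to the $(c,V)$-plane has dimension three. So every component dominates this plane, and it is enough to consider points with generic $(c,V)$ and $D\ne0$. For these, fact (b) of the Appendix gives

$$c=\mathsf{sn}\,\eta,\qquad w_i=\mathsf{sn}\,u_i,\qquad v_i=\mathsf{sn}(u_i+\eta).$$

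Apply (A.2) to the points $(u_i,u_j,0,-\eta)$, and (A.1) to the points $(u_i+\eta,\,u_j+\eta,\,u_j,\,0)$. Comparison with (3.2) and (1.2), respectively, gives

$$g_{ij}=\mathsf{sn}(u_i-u_j),\qquad f_{ij}=\mathsf{sn}(u_i-u_j+\eta).\tag{4.1}$$

Now (1.3) is fact (a) of the Appendix. ∎

**Remark 4.1.** For a convergent solution, (4.1) holds wherever $(c,V)$ is generic and $D\ne0$. So the elliptic parametrization of [1, 7, 8] is exact at nonzero dispersion. The modulus may now depend on $z_1,z_2,z_3$ as well as on the times.

### 4.2 Necessity of the third spectral parameter

*Proof of Theorem 1.2.* By Lemma 3.2 and Corollary 3.1, it suffices to find a solution for which the expression (3.4), formed from $w(x)$, $v(x)$ and $c$, depends on $x$. We use a one-soliton perturbation of a Gaussian solution.

*The test solution.* Fix the modular parameter $\omega$ of $\mathsf{sn}$ and a generic $\eta$. For generic $\alpha,\beta$ put $X(u)=\mathsf{sn}(u-\alpha)\,\mathsf{sn}(u-\beta)$. Choose a quadratic form $F_2$ and a linear form $\chi$ in $n,\bar n,\mathbf t$ such that

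$$e^{\nabla(1/x)\nabla(1/y)F_2}=\frac{\mathsf{sn}(x-y)}{x-y},\qquad e^{\nabla(1/x)\bar\partial_0F_2}=\mathsf{sn}(x+\eta),$$

$$e^{\nabla(1/x)\chi}=X(x),\qquad e^{\bar\partial_0\chi}=X(-\eta).$$

Their coefficients are read off from the Taylor expansions of the logarithms. We claim that

$$\tau=e^{F_2}(1+\rho\,e^{\chi})$$

satisfies $H^\pm_{12}=0$ for every constant $\rho$.

Attach the points $u=x_1,x_2,0,-\eta$ to the directions $1,2,4,5$. Place two more points $\alpha,\beta$ before them in the order, and put $G_S=\prod_{a<b,\ a,b\in S}\mathsf{sn}(u_a-u_b)$. At any site, up to a factor of the form $\lambda\prod_{a\in S}\lambda_a$, which does not affect (2.3),

$$p_S=G_S+\rho'\,G_{S\cup\{\alpha,\beta\}}\qquad(S\subset\{1,2,4,5\}),\tag{4.2}$$

where $\rho'$ does not depend on $S$.

By (A.1) and (A.2), the $G_S$ of either parity satisfy all Wick relations of length four. By Step 2 of the proof of Proposition 2.1, they are the principal Pfaffians of a matrix, up to a common factor and the relabelling used there. (This is the known elliptic analogue of Schur's Pfaffian.) Changing the $(\alpha,\beta)$ entry of this matrix adds an arbitrary fixed multiple of $G_S$ to $G_{S\cup\{\alpha,\beta\}}$. Hence the sums (4.2) satisfy (2.3), which proves the claim.

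For all but countably many $\rho$ the function $\tau$ is non-vanishing, and then it solves the hierarchy by Proposition 2.1.

*The first order in $\rho$.* Work at $n=\bar n=0$, $\mathbf t=0$. At the finitely many values of $n,\bar n$ involved, take the branch of $\log\tau$ that tends to $F_2$ as $\rho\to0$. Up to $O(\rho^2)$,

$$w=(1+\rho K)\,\mathsf{sn}\,x,\qquad v=(1+\rho L)\,\mathsf{sn}(x+\eta),\qquad c=(1+\rho M)\,\mathsf{sn}\,\eta .$$

Here $K$ and $L$ are evaluated at $(X(x),X(0),X(-\eta))$, and $M$ at $(X(0),X(-\eta))$.

Suppose that (3.4) is independent of $x$ for all small admissible $\rho$. Its Laurent coefficients in $x$ are holomorphic in $\rho$, so we may differentiate at $\rho=0$. This gives an identity between meromorphic functions of $x$:

$$A_1\,(K-L)-A_2\,(K+L)-A_3\,M=\mathrm{const},\tag{4.3}$$

where

$$A_1=\frac wv-\frac vw,\qquad A_2=c^2\Big(wv-\frac1{wv}\Big),\qquad A_3=2c^2\Big(wv+\frac1{wv}\Big)$$

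are taken at $\rho=0$.

The ratio $A_1/A_2$ tends to $1$ as $x\to0$ and to $-1$ as $x\to-\eta$, so it is not constant. Thus, for generic $\alpha,\beta$, the functions $A_1,A_2,A_3$ are regular at $\alpha$ and $\beta$, and

$$A_1(\alpha)A_2(\beta)\ne A_1(\beta)A_2(\alpha).\tag{4.4}$$

Write $K=\sum k_mX(x)^m$ and $L=\sum l_mX(x)^m$. Suppose that $(k_m,l_m)\ne(0,0)$ for some $m<0$, and take the least such $m$. The leading singular terms of (4.3) at the zeros $x=\alpha,\beta$ of $X$ give

$$A_1(x)(k_m-l_m)=A_2(x)(k_m+l_m)\qquad(x=\alpha,\beta).$$

By (4.4), $k_m=l_m=0$, a contradiction. Positive $m$ are excluded in the same way at the poles $\alpha+\omega/2$ and $\beta+\omega/2$ of $X$, because the shift by $\omega/2$ changes the signs of $A_1,A_2$ and preserves $A_3$.

So for $m\ne0$ the Laurent polynomial $l_m$ vanishes at

$$\big(X(0),X(-\eta)\big)=\big(\mathsf{sn}\,\alpha\ \mathsf{sn}\,\beta,\ \ \mathsf{sn}(\alpha+\eta)\,\mathsf{sn}(\beta+\eta)\big)$$

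for generic $\alpha,\beta$. The logarithmic derivatives of $\mathsf{sn}\,u$ and $\mathsf{sn}(u+\eta)$ have different poles and so are not proportional. The Jacobian of this map in $(\alpha,\beta)$ is therefore generically nonzero, and $l_m$ vanishes identically.

Thus $L$ does not involve $T(x)$. But by hypothesis $L(T(x),T_4,T_5)$ sends the polynomial $\bar n\,t_1$ to $x$. This contradiction proves the theorem. ∎

## 5 Other hierarchies

### 5.1 Large BKP

The large BKP hierarchy [4, 8] is an equation for a function $\sigma(n,\mathbf t)$, $n\in\mathbb Z$. With $\mathcal B$ formed from $\sigma$, it reads

$$\mathcal B(s,s')+\mathcal B(s',s)=\tfrac12\big(1-(-1)^{n-n'}\big)\,\sigma(s)\,\sigma(s').$$

**Corollary 5.1.** *A non-vanishing $\sigma$ solves the large BKP hierarchy if and only if (1.3) holds at all even sites for $\tau(n,\bar n,\mathbf t)=\sigma(n,\mathbf t)$.*

*Proof.* The equations with $n-n'$ odd are (2.1). Those with $n-n'$ even are (2.2), which follows from (2.1) by Proposition 2.1. Now apply Theorem 1.1. ∎

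### 5.2 DKP, Pfaff–Toda and multi-component DKP

A site now consists of $N$ pairs $(n_\gamma,\mathbf t_\gamma)$, and its parity is that of $\sum_\gamma n_\gamma$. Let $T_\gamma(x)$ and $\mathcal B_\gamma$ be $T(x)$ and $\mathcal B$ in the variables of the component $\gamma$. We write the $N$-component DKP hierarchy [4, 8] with the sign convention

$$\sum_{\gamma=1}^N(-1)^{\sum_{\delta<\gamma}(n_\delta-n'_\delta)}\big(\mathcal B_\gamma(s,s')+\mathcal B_\gamma(s',s)\big)=0\qquad(s,s'\ \text{odd}).\tag{5.1}$$

For $N=1$ this is DKP. For $N=2$, multiplying $\tau$ by $\exp(\pi\mathrm i\,n_2^2/2)$ turns it into the Pfaff–Toda equation in the form used in [1].

Take five shifts $T_i=T_{\gamma_i}(x_i)$ with independent $x_1,\dots,x_5$. Put $E_{ij}=x_i-x_j$ if $\gamma_i=\gamma_j$, and $E_{ij}=\operatorname{sign}(\gamma_j-\gamma_i)$ otherwise. Define the weights by (1.1) and (1.2).

Call a non-vanishing $\tau$ *non-degenerate* if, at all even sites and for all $\gamma_1,\dots,\gamma_5$, the series

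$$1-w_iw_jv_iv_j,\qquad v_iw_j+cg_{ij},\qquad cw_j+v_ig_{ij}\qquad(1\le i<j\le3)\tag{5.2}$$

are nonzero, and remain so at $x_3=x_4$ when $\gamma_3=\gamma_4$.

**Theorem 5.1.** *A non-degenerate $\tau$ solves (5.1) if and only if (1.3) holds at all even sites for all $\gamma_1,\dots,\gamma_5$. For $N=1$ every non-vanishing $\tau$ is non-degenerate.*

*Proof.* Substitute $s=T_Ir$ and $s'=T_Jr$ in (5.1), with $I$ and $J$ disjoint. For a direction $i$ of the component $\gamma$, the sign in (5.1) equals the product of the $E_{ik}$ over all $k\in I\cup J$ in other components. The residue calculation in Proposition 2.1 therefore gives (2.3) again. The argument with power sums applies to each component. So (5.1) is equivalent to the set of all Wick relations.

The proofs of Lemma 3.1 and Proposition 3.1 are unchanged, with $H^\pm_{ij}$ now the expressions of length four for the directions $i,j,4,5$. Hence (5.1) implies (3.2), and Lemma 3.3 gives (1.3).

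Conversely, put $\gamma_3=\gamma_4$ and $x_3=x_4$ in (1.3). As in the proof of Theorem 1.1, we obtain the relations of length four for the directions $1,2,4,5$ at $s$ and at $T_4s$. These four directions are arbitrary and $T_4$ is invertible, so all relations of length four hold at all sites. Step 2 of the proof of Proposition 2.1, with any direction in the role of $*$, gives all Wick relations.

For $N=1$, all $h_{ij}$ take a common value $h_0$ at $x_1=\dots=x_5=0$. The lowest terms of the series (5.2) are

$$1,\qquad h_0^2(x_i-x_4)(x_j-x_5),\qquad h_0^2(x_i-x_4)(x_i-x_j+x_4-x_5).$$

They are nonzero, also at $x_3=x_4$. ∎

**Remark 5.1.** For KP the analogous statement is elementary. Let the indices denote the shifts $\mathbf t\to\mathbf t+[z_i^{-1}]$, and put $b_{ij}=(z_i-z_j)\,\tau\tau_{ij}/(\tau_i\tau_j)$. Take Yang's matrices $\mathsf R_{ij}=b_{ij}+\mathsf P_{ij}$, where $\mathsf P_{ij}$ is the permutation. The two sides of (1.3) then differ by $(b_{12}+b_{23}-b_{13})[\mathsf P_{12},\mathsf P_{13}]$. So (1.3) is the three-term Hirota–Miwa equation, which is equivalent to KP [13, 14]. Theorem 1.2 shows that mDKP has no formula of this simple kind with the dispersionless limit of [1].

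## 6 Conclusion and outlook

The correspondence between hierarchies of Pfaff type and the eight-vertex model does not depend on the dispersionless limit. The Yang–Baxter equation involves five points: three spectral parameters, and two marked points that fix the crossing parameter $\eta$. On the even vertices of a five-dimensional cube every non-vanishing tau-function is Gaussian. Its bilinear equations there coincide with the dispersionless ones.

Two questions remain open. Theorem 1.2 concerns finite products of powers of shifted tau-functions, so it does not exclude a natural $R$-matrix with only two spectral parameters whose weights are of another kind. Also, we have assumed that $\tau$ is nonzero for all values of the discrete variables. For semi-infinite solutions, such as matrix integrals, (1.3) still holds wherever the sixteen tau-functions are units, but a converse would need boundary conditions.

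## Appendix: Elliptic functions

Let $\mathsf{sn}\,u=\theta_1(u|\omega)/\theta_4(u|\omega)$ with $\operatorname{Im}\omega>0$, in the normalization of [1]. This function is odd, its zeros are simple and form the lattice $\mathbb Z+\omega\mathbb Z$, and

$$\mathsf{sn}(u+1)=-\mathsf{sn}\,u,\qquad \mathsf{sn}(u\pm\omega/2)=1/\mathsf{sn}\,u .$$

For four points $u_1,\dots,u_4$ put $G_{ab}=\mathsf{sn}(u_a-u_b)$. Following [1], consider the function $\prod_a1/\mathsf{sn}(u-u_a)$. It has periods $1$ and $\omega$, so its residues sum to zero. Multiplying this sum by $\prod_{a<b}G_{ab}$ gives

$$G_{23}G_{24}G_{34}-G_{13}G_{14}G_{34}+G_{12}G_{14}G_{24}-G_{12}G_{13}G_{23}=0.\tag{A.1}$$

The shift $u_4\to u_4+\omega/2$ inverts each $G_{a4}$. After multiplication by $G_{14}G_{24}G_{34}$, the identity becomes

$$G_{12}G_{34}-G_{13}G_{24}+G_{14}G_{23}=G_{12}G_{13}G_{14}G_{23}G_{24}G_{34}.\tag{A.2}$$

We also use two classical facts [2]. In the present normalization they are given in Section 4.1 and Appendix B of [1].

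(a) The matrices $\mathsf R_{ij}\big(\mathsf{sn}(u_i-u_j+\eta),\ \mathsf{sn}(u_i-u_j),\ \mathsf{sn}\,\eta\big)$ satisfy (1.3).

(b) For $(c,V)$ outside a proper algebraic subset of $\mathbb C^2$, there are $\omega$ and $\eta$ with $c=\mathsf{sn}\,\eta$ such that every point of the curve (3.3) has the form $(w,v)=(\mathsf{sn}\,u,\ \mathsf{sn}(u+\eta))$.
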